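\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\conv}{conv}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Sharpness of the Schrijver type inequality for mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gurvits extended Schrijver's permanent inequality to mixed volumes of convex bodies of small dimension, with weaker constants. We show that none of his constants can be improved, and that Schrijver's constant fails for $k$-dimensional bodies for every $k\geq 2$. If all the bodies have dimension at most $k$, we determine the best constant up to an error exponentially small in $k$. For ellipses, we show that it lies strictly between those of Schrijver and Gurvits.
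\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $K=(K_1,\dots,K_n)$ be a family of convex bodies in $\mathbb{R}^n$, possibly with empty interiors, and let
\[
f_K(x)=\vol(x_1K_1+\dots+x_nK_n)
\]
be its volume polynomial. The coefficient of $x_1\cdots x_n$ is the normalized mixed volume $\MV(K)$. This number is hard to compute. On the other hand, the \emph{capacity}
\[
\cpc(K)=\cpc(f_K):=\inf_{x_1,\dots,x_n>0}\frac{f_K(x)}{x_1\cdots x_n}
\]
is given by a convex minimization problem, and clearly $\MV(K)\leq\cpc(K)$. Thus one would like to know how large the ratio can be.

If the $K_i$ are coordinate boxes, then $\MV(K)$ is the permanent of the matrix of their side lengths. The van der Waerden inequality bounds the ratio by $n^n/n!\leq e^n$, and for sparse matrices more is true. Put
\[
\sigma_k=\inf_{t>0}\frac1t\Big(1+\frac tk\Big)^k=\Big(\frac{k}{k-1}\Big)^{k-1}.
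\]
Schrijver's theorem \cite{Sch98}, in the form given in \cite{Gur08}, says that coordinate boxes of dimension at most $k$ satisfy
\begin{equation}\label{eq schrijver}
\cpc(K)\leq \sigma_k^{\,n}\MV(K).
\end{equation}
The constant $\sigma_k$ is optimal \cite{SV80}. The same bound holds for mixed discriminants of positive semidefinite matrices of rank at most $k$ \cite{Gur08}.

For arbitrary convex bodies, Gurvits \cite{Gur09} proved a slightly finer form of the inequality
\begin{equation}\label{eq gurvits}
\cpc(K)\leq \MV(K)\prod_{i=1}^n\lambda_{\dim K_i},
\qquad
\lambda_k=\inf_{t>0}\frac1t\sum_{j=0}^k\frac{t^j}{j!}<e .
\end{equation}
It is useful to recall where these constants come from. Set $f_i=\partial_{i+1}\cdots\partial_nf_K|_{x_{i+1}=\dots=x_n=0}$, fix $x_1,\dots,x_{i-1}>0$, and write $f_i=\sum_j a_jx_i^j$, where $j\leq\dim K_i$. By the Alexandrov-Fenchel inequality, the sequence $j!\,a_j$ is log-concave without internal zeros. So either $a_0=0$ or $a_j\leq a_0(a_1/a_0)^j/j!$ for all $j$. In both cases $\inf_{x_i>0}f_i/x_i\leq\lambda_{\dim K_i}a_1$. Since $a_1=f_{i-1}$, iteration gives (\ref{eq gurvits}).

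We have $\sigma_k<\lambda_k$ for all $k\geq2$. For instance, $\sigma_2=2$ and $\lambda_2=1+\sqrt2$. For large $k$, the gain $e-\sigma_k$ is asymptotic to $e/2k$, whereas $e-\lambda_k$ decays faster than exponentially. The question whether this loss is necessary was left open in \cite{Gur09}, where it is posed for planar bodies. To our knowledge, no convex bodies violating (\ref{eq schrijver}) were known. See \cite{GL26} for recent work on extremal cases of capacity bounds for permanents, mixed discriminants and log-concave polynomials.

\subsection{Main results}
Our first result is that (\ref{eq gurvits}) is sharp up to a subexponential factor.

\begin{thrm}\label{thrm sharp}
Fix $k\geq2$. For every large $r$, there exist an integer $n$ with $r<n\leq kr$ and lattice simplices $K_1,\dots,K_n\subset\mathbb{R}^n$, the first $r$ of dimension $k$ and the others of dimension $n$, such that
\[
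\MV(K)=1,\qquad \cpc(K)\geq \lambda_k^{\,r}\,e^{\,n-r-o(r)} .
\]
If $k$ is larger than an absolute constant, one can take $n=(1+e^{-k/4}+o(1))r$.
\end{thrm}

In particular, no single constant in (\ref{eq gurvits}) can be lowered.

\begin{cor}\label{cor sharp}
Let $C>0$ and $c_1,c_2,\dots\in(0,e]$. Assume that $\cpc(K)\leq C\MV(K)\prod_ic_{\dim K_i}$ for all $n$ and all convex bodies $K_1,\dots,K_n\subset\mathbb{R}^n$ of positive dimension. Then $c_k\geq\lambda_k$ for every $k\geq2$.
\end{cor}

The examples in Theorem \ref{thrm sharp} contain some bodies of large dimension, so it is natural to ask what happens without them. Let $\gamma_k$ be the least constant such that
\[
\cpc(K)\leq\gamma_k^{\,n}\MV(K)
\]
for all $n$ and all convex bodies $K_1,\dots,K_n\subset\mathbb{R}^n$ of dimension at most $k$. The results quoted above give $\sigma_k\leq\gamma_k\leq\lambda_k$.

\begin{thrm}\label{thrm gamma}
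The constants $\gamma_k$ have the following properties.
\begin{enumerate}
\item For every $k\geq2$ we have $\gamma_k>\sigma_k$. In fact, {\rm(\ref{eq schrijver})} fails by a factor exponential in $n$ for suitable $k$-dimensional ellipsoids.
\item For all sufficiently large $k$ we have
\[
\lambda_k-ke^{-k/4}\leq\gamma_k\leq\lambda_k .
\]
\end{enumerate}
\end{thrm}

Thus the gain of order $1/k$ in Schrijver's theorem is lost for mixed volumes. For ellipses, we can also improve (\ref{eq gurvits}).

\begin{thrm}\label{thrm ellipse}
Let $\gamma_2^{\mathrm{ell}}$ be defined as $\gamma_2$, with the bodies restricted to ellipses. Then
\[
2<1+\frac2{\sqrt\pi}\leq\gamma_2^{\mathrm{ell}}\leq\sqrt{\pi+\frac{\pi^2}4}<1+\sqrt2 .
\]
\end{thrm}

\begin{rmk}
These results do not completely answer the question in its planar form. We prove that $1+\sqrt2$ is the optimal factor for a planar body in (\ref{eq gurvits}), and that it is not optimal for families of ellipses. We do not decide whether $\gamma_2=1+\sqrt2$. See Section \ref{sec optimal}.
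\end{rmk}

\subsubsection{Application}
The same counting argument applies to intersection numbers on projective varieties. There it gives the exact constant for every $k$.

\begin{prop}\label{prop nef}
Fix $k\geq2$. Let $H_1,\dots,H_n$ be nef divisor classes on a complex projective manifold of dimension $n$, with $H_i^{k+1}$ numerically trivial for all $i$. Put $f(x)=(\sum_ix_iH_i)^n/n!$. Then
\[
\cpc(f)\leq\lambda_k^{\,n}\,(H_1\cdots H_n),
\]
and $\lambda_k$ is the least constant for which this holds in all dimensions.
\end{prop}

The idea behind Theorem \ref{thrm sharp} is to make almost all the Alexandrov-Fenchel inequalities used above into equalities. Faces of a simplex are suited to this, because their mixed volumes are $0$ or $1$, and for random faces the value $0$ is rare. The bodies of large dimension are then traded for Gaussian segments. The upper bound for ellipses is obtained by a reduction to mixed discriminants.

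\subsection{Organization}
Section \ref{sec prel} collects the facts that we need on mixed volumes, capacity and Gaussian determinants. The proofs are given in Section \ref{sec proof}, which ends with a discussion of the remaining question.

\section{Preliminaries}\label{sec prel}

\subsection{Mixed volumes}
We refer to \cite{Sch14} for background. For $m\in\mathbb{N}^r$, we write $|m|=\sum_i m_i$, $m!=\prod_i m_i!$ and $m(W)=\sum_{i\in W}m_i$. The vector with all entries $1$ is denoted by $\one$. Our normalization is
\[
f_K(x)=\sum_{|m|=n}\MV(K^m)\frac{x^m}{m!},
\]
where $K^m$ is the list in which $K_i$ appears $m_i$ times. The function $\MV$ is multilinear and monotone. It equals $|\det(v_1,\dots,v_n)|$ on the segments $[0,v_i]$, and it equals $1$ on $n$ copies of the standard simplex $\Delta=\conv(0,e_1,\dots,e_n)$.

Let $F_1,\dots,F_r$ be faces of $\Delta$, with $r\leq n$. We call $m\in\mathbb{N}^r$ \emph{admissible} if $|m|=r$ and
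\[
m(W)\leq\dim\sum_{i\in W}F_i\qquad\text{for all nonempty }W\subset\{1,\dots,r\}.
\]
The next lemma is a form of Postnikov's description of the mixed volumes of faces of a simplex \cite[Section 9]{Pos09}.

\begin{lem}\label{lem faces}
If $m$ is admissible, then there are $r$ linearly independent edge vectors of $\Delta$, of which $m_i$ are taken from $F_i$. Moreover, $\MV(F^m,\Delta^{n-r})=1$.
\end{lem}

\begin{proof}
By Minkowski's positivity criterion \cite[Theorem 5.1.8]{Sch14}, the $n$ bodies in the list $(F^m,\Delta^{n-r})$ contain segments with independent directions. Since the determinant is multilinear, these segments can be taken to be edges. Their determinant is a nonzero integer. Monotonicity now gives $1\leq\MV(F^m,\Delta^{n-r})\leq\MV(\Delta^n)=1$.
\end{proof}

\subsection{Capacity}
Let $f=\sum_mf_mx^m$ have nonnegative coefficients, and let $\nu$ be a probability distribution on the exponents with mean $\one$. The weighted arithmetic-geometric mean inequality gives
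\begin{equation}\label{eq entropy}
\log\cpc(f)\geq\sum_m\nu_m\log\frac{f_m}{\nu_m}.
\end{equation}

We will use the following distributions. Let $w(t)=\sum_{j=0}^kw_jt^j$ have positive coefficients, with $k\geq2$. Let $t_0>0$ minimize $w(t)/t$, and denote the minimum by $\lambda(w)$. The numbers $p_j=w_jt_0^j/w(t_0)$ satisfy $\sum_j p_j=\sum_j jp_j=1$. For large $r$, put
\[
r_j=\lfloor p_jr\rfloor\ \ (j\geq2),\qquad r_1=r-\sum_{j\geq2}jr_j,\qquad r_0=\sum_{j\geq2}(j-1)r_j,
\]
so that $r_j=p_jr+O(1)$ for all $j$. Let $\mathcal{O}_r(w)$ be the set of vectors in $\mathbb{N}^r$ with exactly $r_j$ entries equal to $j$, for each $j$. These vectors satisfy $|m|=r$, and their average is $\one$.

\begin{lem}\label{lem types}
For every $m\in\mathcal{O}_r(w)$ we have
\[
\log|\mathcal{O}_r(w)|+\sum_{i=1}^r\log w_{m_i}=r\log\lambda(w)+O(\log r).
\]
\end{lem}

\begin{proof}
By Stirling's formula, the left side is $r\sum_jp_j\log(w_j/p_j)+O(\log r)$. It remains to use $w_j/p_j=w(t_0)t_0^{-j}$ and $\sum_j jp_j=1$.
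\end{proof}

For $w_j=1/j!$ we have $\lambda(w)=\lambda_k$, and we simply write $\mathcal{O}_r$. In this case $t_0$ solves $\sum_{j=2}^k(j-1)t^j/j!=1$, so $1\leq t_0\leq\sqrt2$. Consequently,
\begin{equation}\label{eq profile}
p_0\leq\frac25,\qquad p_j\leq\frac{2^j}{j!}.
\end{equation}

\subsection{Gaussian determinants and mixed discriminants}
Let $G_n$ be an $n\times n$ matrix with independent standard Gaussian entries. Let $\chi_j$ be the length of a standard Gaussian vector in $\mathbb{R}^j$, and put $\kappa_j=\E\chi_j=\sqrt2\,\Gamma(\frac{j+1}2)/\Gamma(\frac j2)$. The sequence $\kappa_j$ is strictly increasing, and $\kappa_j\kappa_{j+1}=j$.

\begin{lem}\label{lem gauss}
We have $\log\E|\det G_n|-\E\log|\det G_n|\leq1+\log n$.
\end{lem}

\begin{proof}
By Gram-Schmidt, $|\det G_n|$ is a product of independent copies of $\chi_1,\dots,\chi_n$. We have $\kappa_j^2\leq j$. With $\psi$ the digamma function, we also have $\E\log\chi_j^2=\log2+\psi(j/2)\geq\log j-2/j$. Thus the left side is at most $\sum_{j\leq n}1/j$.
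\end{proof}

Let $B^k\subset\mathbb{R}^k$ be the unit ball, and put
\[
v(t)=\sum_{j=0}^kv_jt^j,\qquad v_j=\frac{(2\pi)^{j/2}}{j!}\prod_{l=0}^{j-1}\kappa_{k-l}.
\]
For $k=2$ this is $v(t)=1+\pi t+\pi t^2$.

\begin{lem}\label{lem ellipsoid}
Let $K_i=A_iB^k$, where $A_1,\dots,A_n$ are $n\times k$ matrices. If $|m|=n$ and all $m_i\leq k$, then the coefficient of $x^m$ in $f_K$ is
\[
f_m=\Big(\prod_{i=1}^nv_{m_i}\Big)\,\E|\det(A_1U_1,\dots,A_nU_n)|,
\]
where the $U_i$ are independent uniformly distributed orthonormal $m_i$-frames in $\mathbb{R}^k$. The other coefficients vanish.
\end{lem}

\begin{proof}
The body $K_i$ is $\sqrt{2\pi}$ times the Minkowski average of the segment $[0,A_ig]$, with $g$ a standard Gaussian vector. By the formula for mixed volumes of zonoids (see \cite[Section 5.3]{Sch14} and \cite{Vit91}),
\[
\MV(K^m)=(2\pi)^{n/2}\,\E|\det(A_1X_1,\dots,A_nX_n)|,
\]
where the $X_i$ are independent standard Gaussian $k\times m_i$ matrices. This vanishes if some $m_i>k$. Otherwise, Gram-Schmidt gives $X_i=U_iR_i$, with $R_i$ triangular and independent of $U_i$, and $\E|\det R_i|=\prod_{l<m_i}\kappa_{k-l}$.
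\end{proof}

Finally, let $Q_1,\dots,Q_n$ be positive semidefinite $n\times n$ matrices, and write $q(x)=\det(\sum_i x_iQ_i)=\sum_m q_mx^m$. Up to normalization, the $q_m$ are the mixed discriminants. If every $Q_i$ has rank at most $2$, then by \cite{Gur08} we have
\begin{equation}\label{eq disc}
\cpc(q)\leq2^nq_{\one}.
\end{equation}

\section{Sharpness of the Schrijver type inequality}\label{sec proof}

Throughout this section $k$ is fixed, and the symbols $o$ and $O$ may depend on it.

\subsection{Proof of Theorem \ref{thrm sharp}: using faces of a simplex}
We look for $k$-dimensional faces $F_1,\dots,F_r$ of $\Delta\subset\mathbb{R}^n$ with the following property.
\begin{itemize}
\item[$(*)$] All the vectors $\one+e_i-e_j\in\mathbb{N}^r$ are admissible, and the proportion of vectors in $\mathcal{O}_r$ which are not admissible is at most $r^{-2}$.
\end{itemize}
For $n=kr$ this is easy. Take $F_i=\conv(0,e_{(i-1)k+1},\dots,e_{ik})$; then every $m$ with $|m|=r$ and $\max_i m_i\leq k$ is admissible.

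For large $k$, random faces can be packed much more tightly. The proof is a union bound for a condition of Hall type, as in the analysis of cuckoo hashing \cite{FPSS05}.

\begin{lem}\label{lem random}
Let $k$ be larger than a suitable absolute constant, and put $\varepsilon=e^{-k/4}$. For every large $r$ there are $k$-dimensional faces satisfying $(*)$, with $n=(1+\varepsilon+o(1))r$.
\end{lem}

\begin{proof}
Put $N=\lceil(1+\varepsilon)r\rceil$, $\ell=\frac14\log N$ and $A=2e^{13}$. Start from a set of $N$ vertices. For $1\leq i\leq r$, let $S_i$ be the set obtained by drawing $k+1$ vertices uniformly, all draws being independent. For a set $T$ of vertices we write $t=|T|$ and $\tau=t/N$, so that $S_i\subset T$ with probability $\tau^{k+1}$.

Let $m$ be in $\mathcal{O}_r$ or of the form $\one+e_i-e_j$. By (\ref{eq profile}), for large $k$ and $r$ we have
\begin{equation}\label{eq m}
\sum_{i=1}^r(2A)^{m_i}\leq e^{4A}r,\qquad \#\{i:m_i\geq1\}\geq0.58N.
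\end{equation}
Put $X_T=\sum_{i:\,S_i\subset T}m_i$. Call $m$ \emph{good} if $X_T<|T|$ whenever $|T|>\ell$. We claim that $m$ is good with probability $1-O(N^{-3})$. The condition is automatic for $t>r$, so there are two ranges to consider.

\smallskip
\emph{The range $\ell<t\leq N/2$.} Let $z=A/\tau$. Since $m_i\leq k$ and $\tau\leq1/2$, we have $\tau^kz^{m_i}\leq2^{-k}(2A)^{m_i}$. Hence
\[
\E z^{X_T}\leq\exp\Big(\tau^{k+1}\sum_iz^{m_i}\Big)\leq\exp\big(2^{-k}e^{4A}t\big)\leq2^t,
\]
provided that $k$ is large. The probability that $X_T\geq t$ for some $T$ of size $t$ is therefore at most
\[
\binom Ntz^{-t}2^t\leq\Big(\frac{2e}A\Big)^t=e^{-12t}.
\]
The sum over $t>\ell$ is at most $2N^{-3}$.

\smallskip
\emph{The range $N/2<t\leq r$.} Let $U$ be the complement of $T$, and put $a=|U|$ and $u=a/N$. Then $a\geq\varepsilon r$ and $\varepsilon/2\leq u\leq1/2$. If $X_T\geq t$, the sum of the $m_i$ for which $S_i$ meets $U$ is at most $r-t<a$. So there is a set of $a$ indices outside of which every $S_i$ with $m_i\geq1$ avoids $U$. By (\ref{eq m}), the probability that this happens for some $U$ of size $a$ is at most
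\[
\binom Na^2(1-u)^{k(0.58N-a)}\leq\exp\Big(a\big[\,2\log(e/u)-k(0.58-u)\big]\Big).
\]
The bracket is convex in $u$. For large $k$ it is at most $-1$ at both $u=\varepsilon/2$ and $u=1/2$. Thus this range contributes at most $\sum_{a\geq\varepsilon r}e^{-a}$, and the claim follows.

By the union bound and Markov's inequality, with probability $1-o(1)$ all the vectors $\one+e_i-e_j$ are good, and so are all but a proportion $r^{-2}$ of the vectors in $\mathcal{O}_r$.

\smallskip
\emph{Small sets.} Call $i$ \emph{exceptional} if $S_i$ lies in a set $T$ with $t\leq\ell$ such that $S_j\subset T$ for at least $t/k$ indices $j$. With $b=\lceil t/k\rceil$, the expected number of exceptional indices is at most
\[
\sum_{1\leq t\leq\ell}b\binom Nt\binom rb\tau^{(k+1)b}.
\]
Since $kb\geq t$, we have $\binom Nt\tau^{kb}\leq e^t$. For large $k$ we also have $\binom rb\tau^b\leq(ek)^b\leq ek\,2^t$. So the expectation is $O(\ell^2(2e)^\ell)=o(\sqrt N)$.

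We can now fix sets $S_i$ with at most $\sqrt N$ exceptional indices, and with the above properties of good vectors. Replace each exceptional $S_i$ by $k+1$ new vertices which belong to no other set. Let $n+1=N+O(\sqrt N)$ be the total number of vertices. Identify them with the vertices of $\Delta$, and let $F_i$ be the face spanned by $S_i$. For large $r$, an original set with at most $k$ elements is exceptional. Hence $\dim F_i=k$ for all $i$.

It remains to check that a good vector $m$ is admissible. Join two indices if their sets meet. Both $m(W)$ and $\dim\sum_{i\in W}F_i$ are additive over the connected components of $W$, so we may assume that $W$ is connected. The dimension is then $|T|-1$, where $T=\bigcup_{i\in W}S_i$.

If $W$ consists of one exceptional index, then $m(W)\leq k=|T|-1$. Otherwise $W$ has no exceptional index. If $|T|>\ell$, then $m(W)\leq X_T<|T|$. If $|T|\leq\ell$, then $|W|<|T|/k$, and again $m(W)<|T|$. This proves $(*)$.
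\end{proof}

For a probability distribution $\nu$ on $\mathbb{N}^r$ with finite support, put
\[
h(\nu)=\sum_m\nu_m\log\frac1{m!\,\nu_m}.
\]

\begin{lem}\label{lem measure}
If $(*)$ holds, there is a probability distribution $\nu$ on the admissible vectors with mean $\one$ and $h(\nu)\geq r\log\lambda_k-O(\log r)$.
\end{lem}

\begin{proof}
Let $\nu'$ be uniform on the admissible vectors in $\mathcal{O}_r$. By Lemma \ref{lem types}, $h(\nu')=r\log\lambda_k+O(\log r)$. The average of $\mathcal{O}_r$ is $\one$ and its $\ell^1$-diameter is at most $2r$. So the mean $\mu$ of $\nu'$ satisfies $\|\mu-\one\|_1\leq2/r$.

The vector $(r-1)(\one-\mu)$ has coordinate sum $0$ and $\ell^1$-norm at most $2$. It is therefore a convex combination of the vectors $e_i-e_j$. Hence there is a distribution $\nu''$ on the vectors $\one+e_i-e_j$ with mean $\one+(r-1)(\one-\mu)$, and clearly $h(\nu'')\geq-\log2$.

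The distribution $\nu=(1-\frac1r)\nu'+\frac1r\nu''$ has mean $\one$. The estimate follows from the concavity of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm sharp}]
Take faces satisfying $(*)$, either with $n=kr$ or as in Lemma \ref{lem random}. Put $s=n-r$ and $K=(F_1,\dots,F_r,\Delta,\dots,\Delta)$. Since $\one$ is admissible, Lemma \ref{lem faces} gives $\MV(K)=1$. It also gives
\[
f_K(x,y)\geq\frac{(y_1+\dots+y_s)^s}{s!}\sum_{m\ \mathrm{admissible}}\frac{x^m}{m!}
\]
for positive $x\in\mathbb{R}^r$ and $y\in\mathbb{R}^s$. By (\ref{eq entropy}) and Lemma \ref{lem measure},
\[
\cpc(K)\geq\frac{s^s}{s!}\,e^{h(\nu)}\geq\lambda_k^{\,r}e^{\,s-O(\log r)}.\qedhere
\]
\end{proof}

Under the hypothesis of Corollary \ref{cor sharp}, these families give $\lambda_k^re^{s-o(r)}\leq Cc_k^re^s$. Letting $r\to\infty$ proves the corollary.

\subsection{Proof of Theorem \ref{thrm gamma}: using Gaussian determinants}
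As in \cite{SV80}, we choose the family at random and bound its mixed volume by a first moment.

\begin{proof}[Proof of {\rm(1)}]
Let $A_1,\dots,A_n$ be independent standard Gaussian $n\times k$ matrices, and let $K_i=A_iB^k$. For fixed orthonormal frames $U_i$, the matrix $(A_1U_1,\dots,A_nU_n)$ is distributed as $G_n$. By Lemma \ref{lem ellipsoid} and Jensen's inequality, for $m\in\mathcal{O}_n(v)$ we get
\begin{align*}
\E\log f_m&\geq\sum_i\log v_{m_i}+\E\log|\det G_n|,\\
\E\log\MV(K)&\leq n\log v_1+\log\E|\det G_n|.
\end{align*}
Apply (\ref{eq entropy}) to the uniform distribution on $\mathcal{O}_n(v)$. Lemmas \ref{lem types} and \ref{lem gauss} yield
\begin{equation}\label{eq beta}
\E\log\frac{\cpc(K)}{\MV(K)}\geq n\log\beta_k-O(\log n),\qquad\beta_k:=\frac{\lambda(v)}{v_1}.
\end{equation}
Thus $\gamma_k\geq\beta_k$, and ellipsoids suffice for this bound.

To compare $\beta_k$ with $\sigma_k$, note that $\kappa_j/j=1/\kappa_{j+1}$ is strictly decreasing. For $2\leq j\leq k$ this gives
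\[
\frac{v_j}{v_1^j}=\frac1{j!}\prod_{l=0}^{j-1}\frac{\kappa_{k-l}}{\kappa_k}>\frac1{j!}\prod_{l=0}^{j-1}\frac{k-l}k=\binom kj\frac1{k^j}.
\]
So $v(t/v_1)>(1+t/k)^k$ for all $t>0$, and $\beta_k=\min_{t>0}v(t/v_1)/t>\sigma_k$.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Take the faces from Lemma \ref{lem random} and the distribution $\nu$ from Lemma \ref{lem measure}. Put $s=n-r$. Let $g_1,\dots,g_s$ be independent standard Gaussian vectors in $\mathbb{R}^n$, and let $Z$ be the list of the segments $[0,g_j]$. Every body in the family $K=(F_1,\dots,F_r,Z)$ has dimension at most $k$.

For fixed vectors $u_1,\dots,u_r$, the number $|\det(u_1,\dots,u_r,g_1,\dots,g_s)|$ is distributed as $\|u_1\wedge\dots\wedge u_r\|\,|\det G_s|$. If $m$ is admissible, we take for the $u_i$ the edge vectors given by Lemma \ref{lem faces}. They are integral, so their exterior product has norm at least $1$. By monotonicity,
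\[
\E\log\MV(F^m,Z)\geq\E\log|\det G_s|.
\]
Applying (\ref{eq entropy}) to the exponents $(m,\one)$, with $m$ distributed as $\nu$, we obtain
\begin{equation}\label{eq lower}
\E\log\cpc(K)\geq r\log\lambda_k+\E\log|\det G_s|-O(\log r).
\end{equation}

In the other direction, $\MV(K)\leq\MV(\Delta^r,Z)$. Let $P$ be the orthogonal projection along the span of the $g_j$. By \cite[Theorem 5.3.1]{Sch14}, every convex body $L$ satisfies
\[
\MV(L^r,Z)=r!\,\vol_r(PL)\,\|g_1\wedge\dots\wedge g_s\|.
\]
By Carath\'eodory's theorem, $P\Delta$ is covered by the projections of the $\binom{n+1}s$ faces $F$ of dimension $r$. So $\MV(\Delta^r,Z)\leq\sum_F\MV(F^r,Z)$. Each term is a determinant of the above form, where $u_1,\dots,u_r$ are the edges of $F$ at one vertex, and $\|u_1\wedge\dots\wedge u_r\|\leq\sqrt{r+1}$. Hence
\begin{equation}\label{eq upper}
\E\MV(K)\leq\binom{n+1}s\sqrt{r+1}\;\E|\det G_s|.
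\end{equation}

Combining (\ref{eq lower}) and (\ref{eq upper}) with Jensen's inequality and Lemma \ref{lem gauss} gives
\[
n\log\gamma_k\geq r\log\lambda_k-\log\binom{n+1}s-O(\log n).
\]
As $r\to\infty$, the ratio $s/n$ tends to $\varepsilon/(1+\varepsilon)\leq\varepsilon$. Since $\log\lambda_k\leq1$, we conclude that
\[
\log\gamma_k\geq\log\lambda_k-\varepsilon-\varepsilon\log\frac e\varepsilon=\log\lambda_k-\Big(2+\frac k4\Big)e^{-k/4}.
\]
As $\lambda_k<e$ and $e(2+k/4)\leq k$ for large $k$, the lower bound follows. The upper bound is (\ref{eq gurvits}).
\end{proof}

\subsection{Proof of Theorem \ref{thrm ellipse}: using mixed discriminants}
The comparison of mixed volumes of ellipsoids with square roots of mixed discriminants is due to Barvinok \cite{Bar97}. Here we apply it to all the coefficients of the volume polynomial, with the constants adapted to rank two.

\begin{proof}
For $k=2$ we have $\beta_2=(\pi+2\sqrt\pi)/\pi$. So the lower bound is contained in (\ref{eq beta}).

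For the upper bound, we translate the ellipses so that $K_i=A_iB^2$. Put $Q_i=A_iA_i^T$ and $q(x)=\det(\sum_i x_iQ_i)$. For any orthonormal basis $u,u'$ of $\mathbb{R}^2$ we have $Q_i=(A_iu)(A_iu)^T+(A_iu')(A_iu')^T$. Expand $q$ by the Cauchy-Binet formula and average over these bases, independently for each $i$. In the notation of Lemma \ref{lem ellipsoid}, this gives
\begin{equation}\label{eq qm}
q_m=\prod_i\binom2{m_i}\;\E\det(A_1U_1,\dots,A_nU_n)^2 .
\end{equation}
It follows that $f_m^2\leq q_m\prod_iw_{m_i}$, where $w_j=v_j^2/\binom2j$. Here $w(t)=1+\frac{\pi^2}2t+\pi^2t^2$, so $\lambda(w)=2\pi+\pi^2/2$. By the Cauchy-Schwarz inequality,
\[
f_K(x)^2\leq q(x_1^2,\dots,x_n^2)\sum_{|m|=n}\prod_iw_{m_i}\leq q(x_1^2,\dots,x_n^2)\,\lambda(w)^n .
\]
Together with (\ref{eq disc}), this yields
\begin{equation}\label{eq capell}
\cpc(K)^2\leq(4\pi+\pi^2)^nq_{\one}.
\end{equation}

Next we bound $\MV(K)$ from below. Let $u_1,\dots,u_n$ be independent uniform unit vectors in $\mathbb{R}^2$, and put $c=\pi/(2\sqrt2)$. We claim that every $n$-linear form $\Phi(u_1,\dots,u_n)$ satisfies
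\[
(\E\Phi^2)^{1/2}\leq c^n\,\E|\Phi|.
\]
For $n=1$ this is an equality. In general, write $\E_1$ for the average over $u_1$ and $\E'$ for the average over the other vectors. Induction and Minkowski's integral inequality give
\[
(\E_1\E'\Phi^2)^{1/2}\leq c^{n-1}\big(\E_1(\E'|\Phi|)^2\big)^{1/2}\leq c^{n-1}\,\E'(\E_1\Phi^2)^{1/2}=c^n\,\E|\Phi|.
\]
Take $\Phi=\det(A_1u_1,\dots,A_nu_n)$. By Lemma \ref{lem ellipsoid} and (\ref{eq qm}), we have $\MV(K)=\pi^n\E|\Phi|$ and $q_{\one}=2^n\E\Phi^2$. So $\MV(K)^2\geq4^nq_{\one}$. Substituting in (\ref{eq capell}), we get
\[
\cpc(K)^2\leq\Big(\pi+\frac{\pi^2}4\Big)^n\MV(K)^2.\qedhere
\]
\end{proof}

\subsection{Schrijver type inequality for nef classes}

\begin{proof}[Proof of Proposition \ref{prop nef}]
The inequality is proved as (\ref{eq gurvits}), with the Khovanskii-Teissier inequality in place of the Alexandrov-Fenchel inequality.

For the optimality, take $n>k$ and choose $n$ general linear projections $\mathbb{P}^n\dashrightarrow\mathbb{P}^k$. Resolve them simultaneously by a projective manifold $X\to\mathbb{P}^n$, and let $H_i$ be the pullback of the hyperplane class under the $i$-th projection. Then $H_i$ is nef and $H_i^{k+1}=0$.

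Suppose that $|m|=n$ and that all $m_i\leq k$. For each $i$, take $m_i$ general hyperplanes through the center of the $i$-th projection. These $n$ hyperplanes meet transversally in one point, which lies on none of the centers. Therefore $H_1^{m_1}\cdots H_n^{m_n}=1$.

So the coefficient of $x^m$ in $f$ is $1/m!$ for all $m\in\mathcal{O}_n$. By (\ref{eq entropy}) and Lemma \ref{lem types}, we have $\cpc(f)\geq\lambda_k^{\,n}n^{-O(1)}$, while $H_1\cdots H_n=1$.
\end{proof}

\subsection{Optimal constant}\label{sec optimal}
The exact value of $\gamma_k$ remains open for each fixed $k\geq2$. For planar bodies, Theorem \ref{thrm ellipse} and (\ref{eq gurvits}) give
\[
2.128\ldots=1+\frac2{\sqrt\pi}\leq\gamma_2\leq1+\sqrt2=2.414\ldots,
\]
and for ellipses the upper bound drops to $2.368\ldots$.

By Proposition \ref{prop nef}, a proof of $\gamma_k<\lambda_k$ cannot rest only on inequalities between the coefficients of $f_K$ which are also valid for nef classes. This applies to the Alexandrov-Fenchel inequality, and also to the correlation inequalities of \cite{HMWX26}. By Theorem \ref{thrm sharp}, such a proof must also use the dimension hypothesis on most of the bodies. Indeed, for large $k$ the inequality (\ref{eq gurvits}) is already sharp when a proportion $e^{-k/4}$ of the bodies is unrestricted.

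\end{document}
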